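# An Elementary Proof of the Limit Theorem for Generalized Indirect Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Generalized indirect inference (GII) estimates a discrete choice model by matching auxiliary statistics from the data to those from smoothed simulations. Bruins, Duffy, Keane and Smith showed that it has the same normal limit as unsmoothed indirect inference. This paper gives a short, self-contained proof of their theorem, for the Wald and likelihood ratio criteria, from either their high-level or their low-level assumptions. The obstacle is to control simulation error uniformly in the parameter and in a data-dependent bandwidth. We treat the bandwidth as the coefficient of an extra noise variable, which reduces the problem to counting the regions cut out by finitely many hyperplanes. Counting loses a logarithmic factor, but the bandwidth condition already imposed to remove bias absorbs this loss. No covering numbers, chaining, functional central limit theorem or argmax theorem are needed.

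## 1 Introduction

Indirect inference chooses structural parameters so that a simple auxiliary model gives similar estimates on observed and simulated data. When outcomes are discrete, as in a probit model, the simulated data jump as the parameters move, and so does the criterion. GII removes the jumps by replacing each indicator with a distribution function whose bandwidth shrinks with the sample size. Bruins, Duffy, Keane and Smith (2015; henceforth BDKS) prove, as their Theorem 5.1, that this leaves the limiting distribution unchanged.

The theorem is delicate because the bandwidth may be random, and may be arbitrarily small or even zero. The smoothness of the criterion is therefore of no use in the proof. BDKS instead show that the simulated moments form a Euclidean class of functions. They then apply a Donsker theorem and the functional delta method, expand the Wald and likelihood ratio (LR) criteria separately, and invoke general theorems on extremum estimators.

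This paper reaches the same conclusion (Section 4) through three observations.

1. A smoothed indicator is the average of an unsmoothed indicator with added noise. The bandwidth is then one more coefficient of a linear index, and $n$ individuals can produce only polynomially many patterns of choices.
2. A union bound over these patterns exceeds the usual $n^{-1/2}$ rate by a factor of $(\log n)^{1/2}$. This is harmless. The bias condition confines the bandwidth to a polynomially small interval, and few choices change on a polynomially small neighborhood of the truth. Outside that neighborhood, the error is negligible relative to the distance from the truth.
3. Near the truth, both criteria are the squared length of one approximately linear residual. Pythagoras' theorem then gives the rate of convergence and the limiting distribution together.

Appendices A–C contain the proofs. The only probabilistic limit theorems they use are the classical law of large numbers and central limit theorem. References to BDKS follow the numbering of their July 2015 version. We write $\rightsquigarrow$ for weak convergence, "w.p.a.1" for "with probability approaching one", and $C$ for a constant that may change from line to line.

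## 2 The model

An individual is described by $z=(x,\eta)$, where $x$ is observed and $\eta$ has a known distribution. The outcome vector is $y(z;\beta,\lambda)$. Here $\beta\in B$ is the structural parameter and $\lambda\in\Lambda=[0,1]$ is the bandwidth, with $\lambda=0$ giving the model itself.

In the leading case, each coordinate of $y$ is a fixed linear combination of terms
$$
\omega(z;\beta)\prod_{s\in\mathcal S}K_\lambda[\nu_s(z;\beta)],\qquad \nu_s(z;\beta)=z^{\mathsf T}\Pi_s\gamma(\beta).\tag{2.1}
$$
The $\Pi_s$ are finitely many fixed matrices, $\gamma$ maps $B$ into $\mathbb R^{d_\gamma}$, and $\omega$ is either $1$ or another linear index of the same form. The kernel $K$ is a cdf, with $K_\lambda(v)=K(v/\lambda)$ for $\lambda>0$ and $K_0(v)=\mathbf 1\{v\ge0\}$.

For example, a panel probit with autoregressive errors has $y_t=K_\lambda[bx_t+\sum_{s\le t}\rho^{t-s}\eta_s]$. A selection model has $y=(K_\lambda[\nu],\ \omega K_\lambda[\nu])$, where $\omega$ is the wage. Section 5.2 of BDKS gives examples with lagged choices and several alternatives.

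## 3 Generalized indirect inference

### 3.1 The estimator

Let $z_i^m=(x_i,\eta_i^m)$ for $i\le n$. The index $m=0$ refers to the data, and $m=1,\dots,M$ to a fixed number of simulations. Given an auxiliary log-likelihood $\ell$, put
$$
\ell_i^m(\beta,\lambda;\theta)=\ell\bigl(y(z_i^m;\beta,\lambda),x_i;\theta\bigr).
$$
Let $\hat\theta_n^m(\beta,\lambda)$ maximize $n^{-1}\sum_i\ell_i^m(\beta,\lambda;\theta)$ over $\theta\in\Theta$. The *binding function* $\theta(\beta,\lambda)$ maximizes the expectation of this average.

The data correspond to $(\beta_0,0)$. We write
$$
\hat\theta_n=\hat\theta_n^0(\beta_0,0),\qquad\theta_0=\theta(\beta_0,0),\qquad \mathcal L_n(\theta)=\frac1n\sum_i\ell_i^0(\beta_0,0;\theta),\qquad\mathcal L=\mathbb E\mathcal L_n .
$$

Fix $\delta\in(0,1)$ and a jackknife order $k\ge0$. The extrapolation weights $a_0,\dots,a_k$ satisfy $\sum_ja_j=1$ and $\sum_ja_j\delta^{jl}=0$ for $1\le l\le k$. Define
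$$
\bar\theta_n(\beta)=\frac1M\sum_{m=1}^M\sum_{j=0}^ka_j\hat\theta_n^m(\beta,\delta^j\lambda_n),\qquad 
\theta^k(\beta,\lambda)=\sum_{j=0}^ka_j\theta(\beta,\delta^j\lambda).
$$
With $\|v\|_A^2=v^{\mathsf T}Av$, the two criteria are
$$
Q_n^{\mathrm W}(\beta)=\|\bar\theta_n(\beta)-\hat\theta_n\|_{W_n}^2,\qquad Q_n^{\mathrm{LR}}(\beta)=-\mathcal L_n(\bar\theta_n(\beta)),
$$
where the second is $+\infty$ if $\bar\theta_n(\beta)\notin\Theta$. For $e\in\{\mathrm W,\mathrm{LR}\}$, a GII estimator is any random $\hat\beta_n^e\in B$ with
$$
Q_n^e(\hat\beta_n^e)\le\inf_{\beta\in B}Q_n^e(\beta)+o_p(n^{-1}).\tag{3.1}
$$

### 3.2 Related literature

The closest antecedent of our argument is Pakes and Pollard (1989, Theorem 3.3), who treat simulation estimators with discontinuous criteria. We borrow their comparison of the estimator with the solution of a linear least squares problem. We also borrow their allowance for a remainder that grows with the distance from the truth, which goes back to Huber (1967). Like BDKS, they verify the required equicontinuity through the theory of Euclidean classes.

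Later work on this problem also rests on empirical process theory. Frazier, Oka and Zhu (2019) replace kernel smoothing with a change of variables, and their proofs follow Pakes and Pollard. Forneron (2023) smooths the Jacobian by averaging over random perturbations of the parameter, and relies on a bracketing maximal inequality.

The tools used here are classical. Reading a kernel-smoothed simulator as a model with added noise is an idea of McFadden (1989). Symmetrization followed by counting is due to Vapnik and Chervonenkis (1971), and the exponential bound for random signs to Hoeffding (1963). Counts of hyperplane regions go back to Schläfli; see Cover (1965). Tolerating a logarithmic loss on a polynomially shrinking neighborhood is familiar from Bahadur (1966).

Our contribution is to show that these devices suffice for GII under the bandwidth condition that BDKS already impose. The empirical process theory behind their theorem is replaced by a single inequality, proved in full in Appendix C.

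## 4 Asymptotic properties

### 4.1 A general framework

Dots denote derivatives in $\theta$. Let $G$ be the Jacobian of $\beta\mapsto\theta(\beta,0)$ at $\beta_0$, and let $H=\ddot{\mathcal L}(\theta_0)$. Put
$$
\phi_n^m=n^{-1/2}\sum_i\dot\ell_i^m(\beta_0,0;\theta_0),\qquad 
\Sigma=\mathbb E\phi_n^m\phi_n^{m\mathsf T},\qquad R=\mathbb E\phi_n^m\phi_n^{m'\mathsf T}\quad(m\ne m').
$$
Assumptions L, R and H below are the parts of the like-named assumptions of BDKS that we need, renumbered.

**Assumption L (low-level conditions).**

- **L1.** The $x_i$ are i.i.d. The $\eta_i^m$ are i.i.d. over $i$ and $m$, and independent of the covariates.
- **L2.** The outcomes have the form (2.1), with $\gamma$ continuously differentiable and $\int|v|\,\mathrm dK(v)<\infty$.
- **L3.** The coordinates of $\eta$ are independent and have bounded densities. For every $s$ and $\beta$, the index $\nu_s(z;\beta)$ has a nonzero coefficient on at least one of them.
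- **L4.** $\mathbb E\|z\|^6<\infty$.
- **L5.** The auxiliary model is a Gaussian system of seemingly unrelated regressions (SUR).

To spell out L5, let $\bar y=(y^{\mathsf T},x^{\mathsf T})^{\mathsf T}$ and $t(z;\beta,\lambda)=\bar y\bar y^{\mathsf T}$. The residual vector is $A\bar y$ and its precision matrix is $P\succ0$, where $A$ and $P$ are affine in $\theta$. Up to a constant, $\ell=L(t;\theta)$, where
$$
L(T;\theta)=\tfrac12\log\det P-\tfrac12\operatorname{tr}(A^{\mathsf T}PA\,T).\tag{4.1}
$$
This function is affine in $T$ and smooth in $\theta$. Hence $\hat\theta_n^m(\beta,\lambda)$ and $\theta(\beta,\lambda)$ maximize $L(T;\cdot)$ when $T$ equals, respectively,
$$
T_n^m(\beta,\lambda)=\frac1n\sum_it(z_i^m;\beta,\lambda)\qquad\text{and}\qquad T(\beta,\lambda)=\mathbb E\,t(z;\beta,\lambda).
$$

**Assumption R (regularity conditions).**

- **R1.** The data are generated at $(\beta_0,0)$, with $\beta_0\in\operatorname{int}B$ and $\theta_0\in\operatorname{int}\Theta$.
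- **R2.** The binding function is single-valued, and differentiable in $\beta$ on $\operatorname{int}B$. The map $\beta\mapsto\theta(\beta,0)$ is injective.
- **R3.** The bandwidth $\lambda_n\in\Lambda$ may be random, and $n^{1/2}\lambda_n^{k+1}=o_p(1)$.
- **R4.** $W_n\overset p\to W$, which is positive definite.

**Assumption H (high-level conditions).**

- **H1.** $\mathcal L_n$ is twice continuously differentiable on $\operatorname{int}\Theta$. Uniformly on compact subsets of $\operatorname{int}\Theta$, $\mathcal L_n\overset p\to\mathcal L$ and $\ddot{\mathcal L}_n\overset p\to\ddot{\mathcal L}$.
- **H2.** Each $\psi_n^m(\beta,\lambda)=n^{1/2}[\hat\theta_n^m(\beta,\lambda)-\theta(\beta,\lambda)]$ converges weakly in $\ell^\infty(B\times\Lambda)$ to a continuous Gaussian process.
- **H3.** Whenever $(\beta_n,\lambda_n')\overset p\to(\beta_0,0)$, we have $\psi_n^m(\beta_n,\lambda_n')=-H^{-1}\phi_n^m+o_p(1)$ for $m\ge1$. Jointly in $m=0,\dots,M$, $\psi_n^m(\beta_0,0)\rightsquigarrow-H^{-1}\phi^m$. The $\phi^m$ are jointly Gaussian, with mean zero, variance $\Sigma$ and cross-covariances $R$.

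BDKS also use several conditions that do not appear in their displayed assumptions. We record them explicitly.

**Assumption S (standing conditions).**

- **S1.** $B$ is compact, and the binding function is continuous at each point of $B\times\{0\}$. For the LR estimator, $\theta(\beta,0)\in\operatorname{int}\Theta$ for all $\beta$.
- **S2.** $\partial_\beta\theta(\beta,\lambda)$ is continuous at $(\beta_0,0)$, and $\theta^k(\beta_0,\lambda)=\theta_0+O(\lambda^{k+1})$.
- **S3.** $G$ has full column rank, and $H$ is nonsingular.
- **S4.** (Used only with Assumption L.) Some compact subset of $\Theta$ contains the maximizers of $L(T;\cdot)$ for all $T$ near $\{T(\beta,0):\beta\in B\}$.

**Remark 4.1.** The assumptions of BDKS imply L2–L4. Their kernel has moments of all orders. Their L4 and L5 give bounded densities and $\operatorname{var}(\nu_s\mid x)>0$. Their L6 gives $\mathbb E\|z\|^{3p_0}<\infty$ with $p_0\ge2$.

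**Remark 4.2.** Assumption S asks no more than their proof uses.

- They use compactness in their Appendix D, and the rest of S1 in proving their Proposition B.3.
- They use S2 in their Proposition B.1, the bias expansion being their equation (4.3).
- Without S3, the variance in the theorem is undefined.
- Their Appendix C treats the maximizer of $L(T;\cdot)$ as a smooth function of nonsingular $T$. Since their L7 makes $T(\beta,0)$ uniformly nonsingular, this entails S4. We avoid the stronger claim because SUR likelihoods can be multimodal (Drton and Richardson, 2004).

**Remark 4.3.** The bias expansion in S2 cannot be dropped, although the displayed assumptions of BDKS mention only smoothness in $\beta$. Take $y=\beta+\lambda^{1/2}+\eta$ with $\eta$ standard normal, $\ell=-(y-\theta)^2/2$, $k=1$ and $\lambda_n=n^{-1/3}$. Assumptions R and H hold and the binding function is linear in $\beta$, yet the bias is of order $n^{-1/6}$.

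**Remark 4.4.** S4 is automatic when $\Theta$ is compact. Given their L7, it is also automatic in an ordinary SUR. By this we mean that $P$ has diagonal blocks $P_b$, no outcome is a regressor within its own block, and $\Theta$ is relatively closed in $\{P\succ0\}$. If $C_b$ holds the regression coefficients of block $b$, then $T\succeq\rho I$ with $\rho>0$ gives
$$
2L(T;\theta)\le\sum_b\bigl[\log\det P_b-\rho\operatorname{tr}P_b-\rho\operatorname{tr}(C_b^{\mathsf T}P_bC_b)\bigr].
$$
The right side has compact upper level sets, while the maximum of $L(T;\cdot)$ is at least $L(T;\theta_0)$.

Assumptions L and H enter the proof of the theorem only through the next result. Write $\psi_n^m=n^{1/2}[\hat\theta_n^m(\beta_0,0)-\theta_0]$.

**Proposition 4.1.** *Suppose that Assumptions R and S hold, together with either H or L. Let $\beta_n\in B$ and $\lambda_n'\in[0,\lambda_n]$ be any random sequences. Then:*

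*(i) H1 holds;*

*(ii) for $m\ge1$, $\hat\theta_n^m(\beta_n,\lambda_n')-\theta(\beta_n,\lambda_n')=o_p(1)$;*

*(iii) for $m\ge1$, if $\beta_n\overset p\to\beta_0$, then*
$$
\hat\theta_n^m(\beta_n,\lambda_n')-\theta(\beta_n,\lambda_n')=n^{-1/2}\psi_n^m+o_p\bigl(n^{-1/2}+\|\beta_n-\beta_0\|\bigr);
$$

*(iv) $\psi_n^m\rightsquigarrow-H^{-1}\phi^m$ jointly in $m=0,\dots,M$, with $\phi^m$ as in H3.*

### 4.2 Limiting distributions of GII estimators

Define
$$
\Omega(U,V)=(G^{\mathsf T}UG)^{-1}G^{\mathsf T}UH^{-1}VH^{-1}UG\,(G^{\mathsf T}UG)^{-1}.
$$

**Theorem 4.1 (limiting distributions; BDKS, Theorem 5.1).** *Suppose that Assumptions R and S hold, together with either H or L. Then for $e\in\{\mathrm W,\mathrm{LR}\}$,*
$$
n^{1/2}(\hat\beta_n^e-\beta_0)\rightsquigarrow N[0,\Omega(U_e,V)],
$$
*where $U_{\mathrm W}=W$, $U_{\mathrm{LR}}=H$ and $V=(1+1/M)(\Sigma-R)$.*

**Remark 4.5.** Under H, this is the theorem as BDKS state it. Under L, it is what they obtain by combining that theorem with the first assertion of their Proposition 5.1. As in their result, the bandwidth may depend arbitrarily on the data and simulations, and has no lower bound. Here the kernel need not be symmetric or even continuous.

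## 5 Conclusion

The limiting distribution of GII follows from one maximal inequality for linear threshold rules and one least squares identity. The condition that removes the smoothing bias is also what makes a crude maximal inequality sufficient.

We have not reproved the functional limit theorem that BDKS obtain along the way, since their Theorem 5.1 does not need it. Their separate results on derivatives, variance estimation and optimization routines (Theorems 5.2–5.5 and the second assertion of Proposition 5.1) are also outside the scope of this paper.

## Appendix A. Proofs under high-level assumptions

### A.1 Proof of Theorem 4.1

We treat both criteria at once, and drop the superscript $e$. Adding a term free of $\beta$ to the criterion, or doubling it, does not affect (3.1). We may therefore take $Q_n(\beta)=D_n(\bar\theta_n(\beta))$, with the following definitions.

| | $D_n(\theta)$ | $D(\theta)$ | $U$ |
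|---|---|---|---|
| Wald | $\lVert\theta-\hat\theta_n\rVert_{W_n}^2$ | $\lVert\theta-\theta_0\rVert_W^2$ | $W$ |
| LR | $2[\mathcal L_n(\hat\theta_n)-\mathcal L_n(\theta)]$ | $2[\mathcal L(\theta_0)-\mathcal L(\theta)]$ | $-H$ |

In both cases $D\ge0$, with equality only at $\theta_0$. Also $U\succ0$; for LR, this is because $\theta_0$ is an interior maximum and $H$ is nonsingular. Below, (i)–(iv) refer to Proposition 4.1. Note that (iv) gives $\hat\theta_n\overset p\to\theta_0$.

*Consistency.* By S1, $\theta(\beta,\lambda)\to\theta(\beta,0)$ uniformly in $\beta$ as $\lambda\to0$. Together with (ii) and $\sum_ja_j=1$, this gives $\bar\theta_n(\beta_n)=\theta(\beta_n,0)+o_p(1)$ for every random sequence $\beta_n\in B$.

By R4 or (i), $D_n\overset p\to D$ uniformly on a compact neighborhood of $\{\theta(\beta,0):\beta\in B\}$, and $D$ is continuous there. Hence $Q_n(\beta_n)=Q(\beta_n)+o_p(1)$, where $Q(\beta)=D(\theta(\beta,0))$. It follows from (3.1) that
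$$
Q(\hat\beta_n)\le Q(\beta_0)+o_p(1)=o_p(1).
$$
The function $Q$ is continuous and nonnegative on the compact set $B$, and by R2 it vanishes only at $\beta_0$. Thus $\hat\beta_n\overset p\to\beta_0$.

*Linearization.* Let $\beta_n=\beta_0+n^{-1/2}u_n$ be any random sequence with $\beta_n\overset p\to\beta_0$. The mean value theorem, S2 and R3 give
$$
\theta^k(\beta_n,\lambda_n)-\theta_0=[G+o_p(1)](\beta_n-\beta_0)+o_p(n^{-1/2}).
$$
Apply (iii) with $\lambda_n'=\delta^j\lambda_n$, and sum over $j$ and $m$ with weights $a_j/M$. This yields
$$
n^{1/2}[\bar\theta_n(\beta_n)-\hat\theta_n]=Z_n+Gu_n+o_p(1+\|u_n\|),\qquad Z_n=\frac1M\sum_{m=1}^M\psi_n^m-\psi_n^0.\tag{A.1}
$$
By (iv), $Z_n\rightsquigarrow N[0,H^{-1}VH^{-1}]$, because
$$
\operatorname{var}\Bigl(\frac1M\sum_{m=1}^M\phi^m-\phi^0\Bigr)=\frac{\Sigma+(M-1)R}{M}+\Sigma-2R=V.
$$

Whenever $\theta_n\overset p\to\theta_0$, we have
$$
D_n(\theta_n)=(\theta_n-\hat\theta_n)^{\mathsf T}[U+o_p(1)](\theta_n-\hat\theta_n).
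$$
For Wald this is R4. For LR it follows from (i) and Taylor's theorem at $\hat\theta_n$, where the gradient of $\mathcal L_n$ vanishes w.p.a.1. Substituting (A.1),
$$
nQ_n(\beta_n)=\|Z_n+Gu_n\|_U^2+o_p(1+\|u_n\|^2).\tag{A.2}
$$

*Least squares.* Let $u_n^*=-(G^{\mathsf T}UG)^{-1}G^{\mathsf T}UZ_n$, which is $O_p(1)$. Since $G^{\mathsf T}U(Z_n+Gu_n^*)=0$, every $u$ satisfies
$$
\|Z_n+Gu\|_U^2=\|Z_n+Gu_n^*\|_U^2+\|G(u-u_n^*)\|_U^2.
$$
Put $\hat u_n=n^{1/2}(\hat\beta_n-\beta_0)$. The point $\beta_0+n^{-1/2}u_n^*$ lies in $B$ w.p.a.1, so (3.1) compares $\hat\beta_n$ with it. Applying (A.2) at both points gives
$$
\|G(\hat u_n-u_n^*)\|_U^2\le o_p(1+\|\hat u_n\|^2)=o_p(1+\|\hat u_n-u_n^*\|^2).
$$
As $G^{\mathsf T}UG\succ0$, this forces $\hat u_n-u_n^*=o_p(1)$. Finally, $u_n^*\rightsquigarrow N[0,\Omega(U,V)]$ and $\Omega(-H,V)=\Omega(H,V)$. ∎

### A.2 Proof of Proposition 4.1 under Assumption H

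Parts (i) and (iv) are assumed. H2 makes $\sup_{\beta,\lambda}\|\psi_n^m(\beta,\lambda)\|$ bounded in probability, which gives (ii). Applying H3 at $(\beta_n,\lambda_n')$ and at $(\beta_0,0)$, and subtracting, gives (iii). ∎

## Appendix B. Sufficiency of the low-level assumptions

Assumptions L, R and S are in force from here on. We first note three consequences.

- **(a)** Each $\nu_s(z;\beta)$ has a bounded density. By L3, it is the sum of a variable with bounded density and an independent variable.
- **(b)** $\|\gamma(\beta)-\gamma(\beta_0)\|\le C\|\beta-\beta_0\|$ on $B$, by L2 and compactness.
- **(c)** $T(\beta,\lambda)$ is continuous at each point of $B\times\{0\}$. This follows by dominated convergence, since $\|t\|\le C(1+\|z\|^2)$ and, by (a), each index is almost surely nonzero.

Put $\Delta_n^m=T_n^m-T$ and $r_n=n^{-1/(2k+3)}$. By R3, $\lambda_n\le r_n$ w.p.a.1. By the central limit theorem, $\Delta_n^m(\beta_0,0)=O_p(n^{-1/2})$. The following lemma is proved in Appendix C.

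**Lemma B.1.** *For $m=0,\dots,M$,*
$$
\sup_{\beta\in B,\ \lambda\le r_n}\frac{\|\Delta_n^m(\beta,\lambda)-\Delta_n^m(\beta_0,0)\|}{n^{-1/2}+\|\beta-\beta_0\|}\overset p\to0.
$$

*Proof of Proposition 4.1 under Assumption L.* Write $T_0=T(\beta_0,0)$. Part (i) follows from (4.1), because $T_n^0(\beta_0,0)\overset p\to T_0$. The rest of the argument applies to every $m\ge0$.

Suppose that $\beta_j\in B$, that $T_j-T(\beta_j,0)\to0$, and that $\theta_j$ maximizes $L(T_j;\cdot)$. By compactness and S4, every subsequence has a further subsequence along which $(\beta_j,\theta_j)\to(\beta,\theta)\in B\times\Theta$. By (c), this $\theta$ maximizes $L(T(\beta,0);\cdot)$, so $\theta=\theta(\beta,0)$ by R2. Therefore $\theta_j-\theta(\beta_j,0)\to0$.

Now Lemma B.1, the boundedness of $B$ and (c) show that both
$$
\hat T=T_n^m(\beta_n,\lambda_n')\qquad\text{and}\qquad\tilde T=T(\beta_n,\lambda_n')
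$$
equal $T(\beta_n,0)+o_p(1)$. By the preceding paragraph, the corresponding maximizers $\hat\theta$ and $\tilde\theta$ both equal $\theta(\beta_n,0)+o_p(1)$. This proves (ii).

If $\beta_n\overset p\to\beta_0$, then $(\hat T,\hat\theta)$ and $(\tilde T,\tilde\theta)$ both converge in probability to $(T_0,\theta_0)$. Both pairs therefore solve $\dot L=0$ w.p.a.1. Let $J$ be the linear part of the affine map $T\mapsto\dot L(T;\theta_0)$. Subtracting the two first-order conditions and using the mean value theorem,
$$
0=[H+o_p(1)](\hat\theta-\tilde\theta)+[J+o_p(1)](\hat T-\tilde T).
$$
Since $\hat T-\tilde T=\Delta_n^m(\beta_n,\lambda_n')$, Lemma B.1 gives
$$
\hat\theta-\tilde\theta=-H^{-1}J\Delta_n^m(\beta_0,0)+o_p\bigl(n^{-1/2}+\|\beta_n-\beta_0\|\bigr).\tag{B.1}
$$
Because $\dot L(T_0;\theta_0)=0$, we have
$$
J\Delta_n^m(\beta_0,0)=\dot L(T_n^m(\beta_0,0);\theta_0)=n^{-1/2}\phi_n^m.
$$
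Taking $(\beta_n,\lambda_n')=(\beta_0,0)$ in (B.1) shows that $\psi_n^m=-H^{-1}\phi_n^m+o_p(1)$. Thus (B.1) proves (iii).

By L1 and L4, the score vectors $(\dot\ell_i^0,\dots,\dot\ell_i^M)$ at $(\beta_0,0;\theta_0)$ are i.i.d. over $i$, exchangeable in $m$ and square integrable. They have mean zero, so the central limit theorem proves (iv). ∎

## Appendix C. Proof of Lemma B.1

Fix $m$ and drop it from the notation. Let $\mu_nf$ denote the sample mean of $f$ minus its expectation. Every supremum below is that of a jointly Borel function over a compact set, and so is measurable once the probability space is completed.

Multiplying out (2.1), each entry of $t$ is a finite sum of terms $c(\beta)g(z;\beta,\lambda)$. Here $c$ is a polynomial in $\gamma(\beta)$, and
$$
g(z;\beta,\lambda)=w(z)\prod_{s=1}^pK_\lambda[\nu_s(z;\beta)],
$$
where $w$ is a product of at most two coordinates of $z$. The indices have been relabeled and may repeat, and $p=0$ is allowed.

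**Lemma C.1.** *For each such $g$ there is a constant $C$ such that, for all $n\ge2$ and $r>0$,*
$$
\mathbb E\sup_{\|\beta-\beta_0\|\le r,\ \lambda\le r}\bigl|\mu_n[g(\beta,\lambda)-g(\beta_0,0)]\bigr|\le Cr^{1/12}\Bigl(\frac{\log n}{n}\Bigr)^{1/2},
$$
*where $(\beta,\lambda)$ ranges over $B\times\Lambda$.*

*Proof of Lemma B.1.* We use Lemma C.1 twice, with Markov's inequality.

With $r=r_n$, it shows that $\mu_n[g(\beta,\lambda)-g(\beta_0,0)]$ is $o_p(n^{-1/2})$ uniformly over $\|\beta-\beta_0\|\le r_n$ and $\lambda\le r_n$, because $r_n^{1/12}(\log n)^{1/2}\to0$.

With $r=1+\operatorname{diam}B$, it shows that the same quantity is $O_p((\log n/n)^{1/2})=o_p(r_n)$ uniformly over $B\times\Lambda$. It is therefore $o_p(\|\beta-\beta_0\|)$ uniformly over $\|\beta-\beta_0\|>r_n$.

This proves the assertion for $g$. To include $c$, write
$$
c(\beta)\mu_ng(\beta,\lambda)-c(\beta_0)\mu_ng(\beta_0,0)
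=c(\beta)\mu_n[g(\beta,\lambda)-g(\beta_0,0)]+[c(\beta)-c(\beta_0)]\mu_ng(\beta_0,0).
$$
Here $c$ is bounded, $|c(\beta)-c(\beta_0)|\le C\|\beta-\beta_0\|$ by (b), and $\mu_ng(\beta_0,0)=o_p(1)$. Summing the finitely many terms completes the proof. ∎

*Proof of Lemma C.1.* All suprema are over the set in the statement.

*Step 1: smoothing as noise.* Let $\xi_1,\dots,\xi_p$ be independent draws from $K$, independent of $z$. For every $\lambda\ge0$ we have $K_\lambda(v)=\mathbb P\{v-\lambda\xi_s\ge0\}$. Hence $g(z;\beta,\lambda)-g(z;\beta_0,0)=\mathbb E[f\mid z]$, where
$$
f=w(z)\Bigl[\prod_s\mathbf 1\{\nu_s(z;\beta)-\lambda\xi_s\ge0\}-\prod_s\mathbf 1\{\nu_s(z;\beta_0)\ge0\}\Bigr].
$$
Give each individual an independent copy $\xi_i$ of the vector $\xi$, and write $f_i$ for $f$ evaluated at $(z_i,\xi_i)$. By Jensen's inequality, it suffices to bound $\mathbb E\sup|\mu_nf|$.

*Step 2: few choices change.* If $f\neq0$, then some index has crossed zero. By (b), this can happen only on the event
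$$
E_r=\bigcup_s\bigl\{|\nu_s(z;\beta_0)|\le Cr(\|z\|+|\xi_s|)\bigr\}.
$$
Thus $\sup|f|\le F$, where $F=|w(z)|\mathbf 1_{E_r}$. By (a) and Markov's inequality,
$$
\mathbb P(E_r)\le\sum_s\Bigl[\mathbb P\{|\nu_s(z;\beta_0)|\le r^{1/2}\}+\mathbb P\{C(\|z\|+|\xi_s|)>r^{-1/2}\}\Bigr]\le Cr^{1/2}.
$$
Hölder's inequality and L4 now give
$$
\mathbb EF^2\le(\mathbb E|w|^3)^{2/3}\,\mathbb P(E_r)^{1/3}\le Cr^{1/6}.\tag{C.1}
$$

*Step 3: few patterns occur.* Let $N(q,d)$ be the largest number of sign vectors in $\{-,0,+\}^q$ that $q$ affine functions on $\mathbb R^d$ can produce. The points sharing a sign vector form a convex cell.

Adding a constant function splits no cell. Adding a nonconstant function splits only the cells that meet its zero hyperplane, each into at most three parts. Therefore
$$
N(q,d)\le N(q-1,d)+2N(q-1,d-1).
$$
Since $N(0,d)=N(q,0)=1$, induction gives $N(q,d)\le(2q+1)^d$.

For a fixed sample, the $np$ quantities $\nu_s(z_i;\beta)-\lambda\xi_{is}$ are linear functions of $(\gamma(\beta),\lambda)\in\mathbb R^{d_\gamma+1}$, and their signs determine $(f_1,\dots,f_n)$. As $(\beta,\lambda)$ varies, this vector thus takes at most $N=(2np+1)^{d_\gamma+1}$ values.

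*Step 4: the union bound.* Let $f_i'$ be computed from an independent copy of the sample, and let $\varepsilon_1,\dots,\varepsilon_n$ be independent fair signs. Jensen's inequality and the symmetry of $f_i-f_i'$ give
$$
n\,\mathbb E\sup|\mu_nf|\le\mathbb E\sup\Bigl|\sum_i\varepsilon_i(f_i-f_i')\Bigr|\le2\,\mathbb E\sup\Bigl|\sum_i\varepsilon_if_i\Bigr|.
$$
Condition on the sample. The last supremum is then a maximum of $|\varepsilon^{\mathsf T}v|$ over at most $N$ vectors $v$, each of length at most $\sigma=(\sum_iF_i^2)^{1/2}$. For $\tau>0$, Jensen's inequality and $\cosh u\le e^{u^2/2}$ give
$$
\exp\bigl(\tau\,\mathbb E_\varepsilon\max_v|\varepsilon^{\mathsf T}v|\bigr)\le2\sum_v\prod_i\cosh(\tau v_i)\le2Ne^{\tau^2\sigma^2/2}.
$$
Taking logarithms and optimizing over $\tau$ yields $\mathbb E_\varepsilon\max_v|\varepsilon^{\mathsf T}v|\le\sigma(2\log2N)^{1/2}$. Since $\mathbb E\sigma\le(n\,\mathbb EF^2)^{1/2}$, we conclude that
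$$
\mathbb E\sup|\mu_nf|\le2\Bigl(\frac{2\log(2N)\,\mathbb EF^2}{n}\Bigr)^{1/2}.
$$
The lemma follows from (C.1) and $\log2N\le C\log n$. ∎

## Appendix D. Index of key notation

| Symbol | Meaning | Defined in |
|---|---|---|
| $G$, $H$ | Jacobian of the binding function; auxiliary Hessian | Section 4.1 |
| $K_\lambda$, $\nu_s$ | smoothed indicator; linear index | Section 2 |
| $\mu_n$ | centered sample mean | Appendix C |
| $\phi_n^m$, $\psi_n^m$ | normalized score; normalized auxiliary estimation error | Section 4.1 |
| $r_n$ | radius $n^{-1/(2k+3)}$ | Appendix B |
| $\Sigma$, $R$ | score variance; score cross-covariance | Section 4.1 |
| $T_n^m$, $T$ | sample and population second moments | Section 4.1 |
| $\bar\theta_n$, $\theta^k$ | jackknifed sample and population binding functions | Section 3.1 |
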